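\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{SL}{Separation Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Graph embeddings and limits of tropicalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Foster, Gross, and Payne that
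recovers the analytification of any closed subscheme of a toric variety as
the limit of its tropicalizations.  In place of W{\l}odarczyk's embedding
algorithm, we use one explicit construction: the graph of a function on an
invariant affine chart extends to a closed embedding of the whole toric
variety in a toric variety of one more dimension.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complete nonarchimedean field $K$, possibly trivially valued, and a
$K$-scheme $X$ of finite type.  Each \emph{toric embedding} $\iota$ of $X$,
that is, each closed embedding in a toric variety, gives a continuous
surjection $\pi_\iota$ from the Berkovich space $X^\an$ to a tropicalization
$\trop(X,\iota)$.  As $\iota$ runs through a system $\cS$ of toric
embeddings, these surjections assemble into a continuous map
\[
\pi_\cS \colon X^\an \longrightarrow
\varprojlim_{\iota\in\cS}\trop(X,\iota).
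\]
Foster, Gross, and Payne proved two theorems about this map
\cite[Theorems~1.1 and~1.2]{FGP}, and we reprove both.  The first is a
criterion for it to be a homeomorphism.

\begin{theorem}[Foster--Gross--Payne]\label{thm:criterion}
The map $\pi_\cS$ is a homeomorphism whenever $\cS$ contains finite products
and $X$ is covered by affine opens $U_1,\dots,U_r$ for which the following
holds.
\begin{itemize}
\item[$(\star)$] Given $i$ and a nonzero $f\in K[U_i]$, one can find
$\iota\in\cS$, an invariant open subset $W$ of its target, and a monomial
regular on $W$, such that $\iota^{-1}(W)=U_i$ and the monomial pulls back
to~$f$.
\end{itemize}
\end{theorem}

\noindent The second is their main result.  It extends a theorem of Payne
\cite{Payne}, who used ample line bundles to treat quasiprojective
varieties.  The scheme $X$ may now be reducible or nonreduced, and it need
not be quasiprojective.

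\begin{theorem}[Foster--Gross--Payne]\label{thm:main}
Suppose $X$ has at least one toric embedding, and let $\cS$ be the system of
all of them.  Then $\pi_\cS$ is a homeomorphism.
\end{theorem}

The difficulty in Theorem~\ref{thm:main} is to pass from one embedding
$X\subset Y$ to enough embeddings for $(\star)$.  In \cite{FGP} this is done
by reducing to a statement about rational functions on $Y$, and then running
the ten-step algorithm from the proof of W{\l}odarczyk's embedding theorem
\cite{Wlodarczyk} with prescribed initial choices.  Foster and Payne later
noted that this use of the algorithm requires $K$ to be algebraically closed
\cite[\S2, first footnote]{FP}.

The closest earlier simplification is that of K\"uronya, Souza, and Ulirsch
\cite{KSU}, who replace the algorithm by multihomogeneous spectra.  They
obtain a different theorem, in which the limit runs over locally closed
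embeddings in toric prevarieties that need not be separated.  They also
assume that $X$ is divisorial, which excludes, for instance, complete toric
threefolds with no nontrivial line bundles.

Our proof uses only the fan of $Y$.  Let $f$ be a regular function on an
invariant affine chart of $Y$.  Lift each ray generator $v_\rho$ to
$(v_\rho,-d_\rho)$, where $d_\rho\geq0$ is the pole order of $f$ along the
corresponding divisor, and adjoin $(0,1)$ to each lifted cone.  The resulting
cones generate a fan, and substituting $f$ for the new coordinate embeds $Y$
as a closed subvariety of the associated toric variety.  Thus $f$ becomes a
monomial, and $(\star)$ follows at once.  The verification, given in full in
Section~\ref{sec:proof}, rests on the fact that two cones of a fan can be
separated by a hyperplane.  It works over every field.

The ingredients have familiar precedents.  Adjoining a function as a
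coordinate is the method of \cite{Payne} for affine varieties, and it
underlies tropical modification; see \cite{CM}.  When the polar divisor of
$f$ is Cartier, our fan is the usual fan of the total space of its line
bundle \cite[\S7.3]{CLS}.  Sections of Weil divisors serve as coordinates in
Cox's quotient construction \cite{Cox}.  What we contribute is the
observation that the formula for the total space, used without any Cartier
hypothesis, supplies all the embeddings needed for Theorem~\ref{thm:main}.
The topological argument in Section~\ref{sec:limits} is that of
\cite[\S3]{FGP}, shortened by writing down local inverses, so that
injectivity needs no separate proof.

Other approaches to limit theorems use semiring schemes \cite{GG} or band
schemes \cite{KMS}.  They give scheme-theoretic refinements of Payne's
theorem for affine schemes.  The first also realizes $X^\an$, for integral
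$X$, as a single tropicalization, in an ambient scheme that is generally not
of finite type.

\section{Preliminaries}\label{sec:prelim}

Our notation follows \cite{FGP}.  We refer to \cite{CLS} for toric varieties,
to \cite{Berkovich} for analytification, and to \cite{Kajiwara,Payne} for
tropicalization.

Let $M$ and $N$ be dual lattices, and let $\Delta$ be a fan in
$N_\RR=N\otimes\RR$.  The toric variety $Y_\Delta$ is glued from the charts
$U_\sigma=\Spec K[S_\sigma]$, where $\sigma\in\Delta$ and
$S_\sigma=\sigma^\vee\cap M$.  Its invariant open subsets are the unions of
such charts.  A \emph{monomial} is a function $a\bx^u$ with $a\in K^*$ and
$u\in M$; it is regular on $U_\sigma$ exactly when $u\in S_\sigma$.  We write
$v_\rho\in N$ for the primitive generator of a ray $\rho$.  We will use the
following elementary fact \cite[Lemma~1.2.13]{CLS}.

\begin{SL}
For any $\tau_1,\tau_2\in\Delta$ there is $u\in M$ that is nonnegative on
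$\tau_1$, nonpositive on $\tau_2$, and satisfies
$\tau_1\cap u^\perp=\tau_1\cap\tau_2=\tau_2\cap u^\perp$.
\end{SL}

Give the additive monoid $\R=(-\infty,+\infty]$ its order topology.  For an
affine $K$-scheme $U$ of finite type, $U^\an$ is the subspace of $\R^{K[U]}$
consisting of the maps $\eta$ that restrict to the valuation $\val$ on $K$
and satisfy
\[
\eta(fg)=\eta(f)+\eta(g),\qquad \eta(f+g)\geq\min\{\eta(f),\eta(g)\}.
\]
These are closed conditions.  In general, $X^\an$ is glued from the open
subsets $U^\an$, for $U\subset X$ affine and open.

The spaces of monoid homomorphisms
$N_\R(\sigma)=\Hom(S_\sigma,\R)\subset\R^{S_\sigma}$ glue along open subsets,
in the same pattern as the $U_\sigma$, to form a space $N_\R(\Delta)$.  For a
toric embedding $\iota\colon X\hookrightarrow Y_\Delta$, the continuous map
$\pi_\iota\colon X^\an\to N_\R(\Delta)$ is given on $(\iota^{-1}U_\sigma)^\an$
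by
\[
\pi_\iota(\eta)(u)=\eta(\iota^*\bx^u),\qquad u\in S_\sigma,
\]
and $\trop(X,\iota)$ is its image.  For a face $\tau=\sigma\cap u^\perp$ with
$u\in S_\sigma$, the subset $U_\tau\subset U_\sigma$ is where $\bx^u$ is
nonzero, and $N_\R(\tau)\subset N_\R(\sigma)$ is where the value at $u$ is
finite.  Hence
\begin{equation}\label{eq:chart}
\pi_\iota^{-1}\bigl(N_\R(\sigma)\bigr)=(\iota^{-1}U_\sigma)^\an
\qquad\text{for all }\sigma\in\Delta.
\end{equation}

The fibers of $\pi_\iota$ are closed and compact.  They are closed because
$N_\R(\Delta)$ has an open cover by Hausdorff spaces, so its points are
closed.  For compactness, let $\phi\in N_\R(\sigma)$ and write each
$g\in K[\iota^{-1}U_\sigma]$ as the pullback of a finite sum $\sum a_u\bx^u$
in $K[S_\sigma]$.  Every $\eta$ over $\phi$ satisfies $\eta(g)\geq c_g$, where
$c_g=\min_u(\val(a_u)+\phi(u))$.  The fiber is therefore a closed subset of
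$\prod_g[c_g,+\infty]$, which is compact by Tychonoff's theorem.

A morphism from one toric embedding $\iota$ to another $\jmath$ is a toric
morphism $\varphi$ between their targets with $\varphi\circ\iota=\jmath$.  It
induces a continuous map $\trop(X,\iota)\to\trop(X,\jmath)$ that sends
$\pi_\iota(\eta)$ to $\pi_\jmath(\eta)$.  A \emph{system} is a nonempty
diagram of toric embeddings of $X$ and such morphisms.  It \emph{contains
finite products} if, together with any $\iota$ and $\jmath$, it includes the
embedding $\iota\times\jmath$ of $X$ in the product of their targets, and
both projections.  Since toric varieties are separated, $\iota\times\jmath$
is always a closed embedding.  In particular, the system of all toric
embeddings contains finite products.

\section{Limits over systems with finite products}\label{sec:limits}

Finite products make $\pi_\cS$ surjective, and $(\star)$ then provides a
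continuous inverse on each member of an open cover.  Write $L$ for the target
of $\pi_\cS$, and $x_\iota$ for the components of a point $x\in L$.

\begin{proposition}\label{prop:onto}
If $\cS$ contains finite products, then $\pi_\cS(X^\an)=L$.
\end{proposition}

\begin{proof}
For $x\in L$, the sets $F_\iota=\pi_\iota^{-1}(x_\iota)$ are nonempty, closed,
and compact.  They have the finite intersection property, because
$F_{\iota\times\jmath}\subset F_\iota\cap F_\jmath$.  So their intersection,
which is $\pi_\cS^{-1}(x)$, is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $U$ be a nonempty member of the given cover, and put
$\cU=\pi_\cS(U^\an)$.  For a nonzero $f\in K[U]$, choose $\iota$, $W$, and a
monomial $a\bx^u$ as in $(\star)$.  Let $\cW$ be the union of the open sets
$N_\R(\sigma)$ with $U_\sigma\subset W$.  Then $\pi_\iota^{-1}(\cW)=U^\an$,
by \eqref{eq:chart}.  Since $\pi_\cS$ is surjective, it follows that
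\[
\cU=\{x\in L : x_\iota\in\cW\}.
\]
In particular, $\cU$ is open and $\pi_\cS^{-1}(\cU)=U^\an$.  As $\bx^u$ is
regular on $W$, evaluation at $u$ is a continuous function on $\cW$.  Thus
$h_f(x)=\val(a)+x_\iota(u)$ defines a continuous function $\cU\to\R$, and
\[
h_f(\pi_\cS(\eta))=\eta(f)\qquad\text{for all }\eta\in U^\an.
\]

Set $h_0=+\infty$.  The map $h=(h_f)_f\colon\cU\to\R^{K[U]}$ is continuous,
and $h\circ\pi_\cS$ is the inclusion of the subspace $U^\an$.  So $h$ is a
continuous inverse to the surjection $\pi_\cS^{-1}(\cU)=U^\an\to\cU$.  By
Proposition~\ref{prop:onto} the open sets $\cU$ cover $L$, and hence
$\pi_\cS$ is a homeomorphism.
\end{proof}

\section[Proof of Theorem 1.2]{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We first construct the new ambient toric varieties, and then the embeddings.
Let $\Delta$ be a fan in $N_\RR$, with an integer $d_\rho$ assigned to each of
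its rays.  For $\tau\in\Delta$, let $\tau'\subset N_\RR\times\RR$ be the cone
generated by
\[
(0,1)\qquad\text{and}\qquad (v_\rho,-d_\rho),\ \text{ for $\rho$ a ray of }
\tau.
\]

\begin{proposition}\label{prop:fan}
The cones $\tau'$ and their faces form a fan $\Delta'$, and
$\tau_1'\cap\tau_2'=(\tau_1\cap\tau_2)'$ for all $\tau_1,\tau_2\in\Delta$.
\end{proposition}

\begin{proof}
Choose $u$ for $\tau_1$ and $\tau_2$ by the Separation Lemma.  The linear
form $(u,0)$ is nonnegative on $\tau_1'$ and nonpositive on $\tau_2'$.  In
either cone, the listed generators on which it vanishes are exactly those of
$\gamma=(\tau_1\cap\tau_2)'$.  Hence $\tau_1'\cap\tau_2'=\gamma$, and $\gamma$
is a face of both.  Taking $\tau_2=\{0\}$ shows that each $\tau'$ has the ray
through $(0,1)$ as a face, and so contains no line.  Finally, if $\alpha_i$ is
a face of $\tau_i'$, then
$\alpha_1\cap\alpha_2=(\alpha_1\cap\gamma)\cap(\alpha_2\cap\gamma)$ is a face
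of $\gamma$, hence of each $\tau_i'$, and hence of each~$\alpha_i$.
\end{proof}

Write $\bx^ut^k$ for the character of the dense torus of $Y_{\Delta'}$ given
by $(u,k)\in M\times\Z$.  Pairing with the generators of $\tau'$ shows that
\begin{equation}\label{eq:monoid}
S_{\tau'}=\bigl\{(u,k) : k\geq0\text{ and }
\langle u,v_\rho\rangle\geq kd_\rho\text{ for each ray $\rho$ of }\tau\bigr\}.
\end{equation}

\begin{theorem}\label{thm:graph}
Let $\sigma\in\Delta$ and $f\in K[S_\sigma]$.  For suitable integers
$d_\rho$, there is a closed embedding
$s\colon Y_\Delta\hookrightarrow Y_{\Delta'}$ such that
$s^{-1}(U_{\tau'})=U_\tau$ for all $\tau\in\Delta$, the character $t$ is
regular on $U_{\sigma'}$, and $s^*t=f$.
\end{theorem}

\begin{proof}
Let $d_\rho$ be the least nonnegative integer such that
$\langle w,v_\rho\rangle\geq-d_\rho$ for every exponent $w$ occurring in $f$.
Then $d_\rho=0$ for the rays of $\sigma$, so $t$ is regular on $U_{\sigma'}$
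by \eqref{eq:monoid}.

Let $\tau\in\Delta$ and $(u,k)\in S_{\tau'}$.  Each exponent of $\bx^uf^k$ has
the form $u+w_1+\dots+w_k$, where the $w_j$ are exponents of $f$.  For every
ray $\rho$ of $\tau$,
\[
\langle u+w_1+\dots+w_k,\,v_\rho\rangle\ \geq\
\langle u,v_\rho\rangle-kd_\rho\ \geq\ 0.
\]
The $K[M]$-algebra map $K[M][t]\to K[M]$ with $t\mapsto f$ therefore carries
$K[S_{\tau'}]$ into $K[S_\tau]$.  The resulting morphisms $U_\tau\to U_{\tau'}$
agree on overlaps, since they all come from this one substitution.  They glue
to a morphism $s\colon Y_\Delta\to Y_{\Delta'}$ with $s^*t=f$.

The projection $N_\RR\times\RR\to N_\RR$ maps each $\tau'$ onto $\tau$, so it
induces a toric morphism $p\colon Y_{\Delta'}\to Y_\Delta$ with
$p(U_{\tau'})\subset U_\tau$.  The substitution fixes every $\bx^u$, so
$p\circ s$ is the identity.  It follows that $s^{-1}(U_{\tau'})=U_\tau$ and
that $s^*\colon K[S_{\tau'}]\to K[S_\tau]$ is surjective.  Since the
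$U_{\tau'}$ cover $Y_{\Delta'}$, the morphism $s$ is a closed embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regard $X$ as a closed subscheme of $Y_\Delta$, and cover it by the affine
opens $X\cap U_\sigma$, for $\sigma\in\Delta$.  Any regular function $g$ on
$X\cap U_\sigma$ is the restriction of some $f\in K[S_\sigma]$.  Let $\iota$
be the restriction to $X$ of the embedding given by Theorem~\ref{thm:graph}.
Then $\iota^{-1}(U_{\sigma'})=X\cap U_\sigma$, and the monomial $t$ is regular
on $U_{\sigma'}$ and pulls back to $g$.  This is $(\star)$, so
Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{remark}
Let $D_\rho\subset Y_\Delta$ be the invariant prime divisor of the ray
$\rho$, and put $D=\sum d_\rho D_\rho$.  By \eqref{eq:monoid}, $Y_{\Delta'}$
is the relative spectrum of $\bigoplus_{k\geq0}\mathcal{O}(-kD)$ over
$Y_\Delta$.  If $D$ is Cartier, this is the total space of $\mathcal{O}(D)$,
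and $s$ is the section defined by $f$.  In general $p$ need not be a line
bundle, but it is still an affine morphism, and its sections are still closed
embeddings.  This is why a lack of line bundles on $Y_\Delta$ is no obstacle.
\end{remark}

\begin{remark}
The construction preserves the usual properties of the ambient variety.  If
the ray generators of $\tau$ are linearly independent, or are part of a
lattice basis, then the same holds for the generators of $\tau'$.  Also, the
affine morphism $p$ pulls ample line bundles back to ample line bundles.  So
$Y_{\Delta'}$ is $\Q$-factorial, smooth, or quasiprojective whenever
$Y_\Delta$ is.  Each of these classes of toric varieties is closed under
products.  Hence, if $X$ has one toric embedding with target in such a class,
the proof above identifies $X^\an$ with the limit over all toric embeddings
with target in that class.  This recovers the smooth and $\Q$-factorial
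variants in the final remark of \cite{FGP}, and the quasiprojective theorem
of \cite{Payne}.
\end{remark}

\end{document}
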